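\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\begin{document}

\title{\bf Can a pentaquark doublet be a hadronic molecule?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mironov and Morozov suggested that a nearly degenerate pair of pentaquarks points to colored constituents and not to a molecule. We show that QCD with a sufficiently heavy quark $Q$ has $Q\bar Qqqq$ doublets that are molecules. The only input is the Born--Oppenheimer expansion and the pion-exchange tail of the static energies. A small isospin splitting of two thresholds creates a potential well far outside the hadrons, with depth one ninth of that splitting. The levels in this well are narrower than any power of $1/m_Q$, whatever happens at short distances, and they form pairs of opposite parity split by $O(m_Q^{-3})$. For three colors the argument needs a pion heavier than about $230$ MeV. At large $N_c$ it works for any nonzero pion mass, and a second well exists with exact isospin. These limits are formal and do not describe the charm quark.
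\end{abstract}

\bigskip

It is hard to show that QCD must have narrow pentaquarks with hidden heavy flavor. Attraction is easy to find, and any attraction binds particles that are heavy enough. But the system $Q\bar Qqqq$ can fall apart into a quarkonium and a light baryon, and one needs a reason why it does not do so quickly.

In 2015 LHCb reported two overlapping $J/\psi\,p$ peaks, with preferred quantum numbers $3/2^-$ and $5/2^+$ \cite{LHCb1}. Mironov and Morozov \cite{MM} observed that three quarks form a color octet in two ways. They argued qualitatively that this could explain the doublet, and that the pentaquarks are then probably not molecules. The data have since been resolved into three narrow peaks \cite{LHCb2},
\begin{equation}
P_c(4312),\qquad P_c(4440),\qquad P_c(4457),
\end{equation}
just below the $\Sigma_c\bar D$ and $\Sigma_c\bar D^*$ thresholds. It is also understood that Fermi statistics ties the two octets to spin and flavor, so that they do not double the levels of $uud$ \cite{TT,ABB}. This leaves open whether QCD itself, with no model of the short-distance forces, produces such pentaquarks and such doublets.

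In this letter we answer this question in the heavy-quark limit. Write $\bar D$ for the meson $\bar Qq$, $\mu$ for the reduced mass of $\Sigma_Q\bar D$, $m$ for the pion mass, and $\delta\approx200$ MeV for the static $\Sigma_Q$--$\Lambda_Q$ splitting. Let $\epsilon$ be the isospin splitting between the two $\Sigma_Q\bar D$ thresholds of the same charge, and $E_{\rm th}$ the upper threshold. Electroweak forces are switched off.

\medskip\noindent
{\bf Main result.} {\it Assume the standard input listed in paragraph 1. Let $m>2\delta/\sqrt3$, and fix $m_d-m_u\ne0$ small enough. As $m_Q\to\infty$, for every fixed spin $J\ge1/2$ and every fixed $\nu=0,1,2,\dots$ there are pentaquark states with energies
\begin{equation}\label{main}
E=E_{\rm th}-\frac{\epsilon}{9}\,(1+o(1))+\frac{4m}{9}\sqrt{\frac{\epsilon}{\mu}}\,\Big(\nu+\frac12\Big)(1+o(1))+O(\mu^{-1}),
\end{equation}
where $o(1)$ is independent of $\mu$ and vanishes with $\epsilon$. Their widths are smaller than any power of $1/\mu$. They form doublets $J^\pm$, split by $O(\mu^{-3})$. For each $\nu$ there is one doublet with $J=1/2$, three with $J=3/2$, and four with each $J\ge5/2$.}
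\medskip

The closest earlier results are the following. Pion exchange was used to prove binding in the heavy-quark limit for $QQ\bar q\bar q$ \cite{MW} and, at large $N_c$, for pentaquarks with open heavy flavor \cite{CHL}. Neither system has a quarkonium to decay into. Cai and Cohen identified this decay as the obstacle for hidden flavor \cite{CC1}. They overcame it for tetraquarks, using a large orbital momentum and a sufficiently light pion \cite{CC2}. For hidden-heavy pentaquarks, Born--Oppenheimer analyses infer the wells from the data \cite{ABB,BMV}, while pion-exchange calculations need a short-distance model or a cutoff \cite{Yam}. We know of no earlier model-independent existence argument for them.

Two of our ingredients are borrowed. That split thresholds mix the isospins of a molecular pentaquark was noted in \cite{Burns,Guo}. That an avoided crossing of long-range forces can hold two particles far apart is known from atomic physics \cite{SUP}.

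Below we state the input, find the well for three colors, and find another at large $N_c$. We then construct the levels in a well and show that they come in pairs.

\paragraph{1.} {\bf The input} consists of three statements. They are standard in the effective theory of heavy hadrons, and we do not derive them from the QCD Lagrangian. Everything after this paragraph is deduced from them.

\medskip
(I) {\it Born--Oppenheimer expansion} \cite{BOEFT}. Let $R$ be the $Q\bar Q$ distance and $\Lambda$ the projection of the light angular momentum on the $Q\bar Q$ axis. Here $\Lambda$ is a half-integer. Consider a bounded shell of large radii, where the relevant static levels are discrete. At fixed $J$ the wave function in this shell is a finite column of functions of $R$. To any finite order in $1/\mu$, the Hamiltonian acts on it as
\begin{equation}\label{H}
H=V(R)-\frac1{2\mu}\,\partial_R^2+\sum_{n\ge1}\sum_{r}\mu^{-n}\,W_{nr}(R)\,\partial_R^r ,
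\end{equation}
with smooth matrix coefficients and $r\le1$ for $n=1$. The static energy $V$ conserves $\Lambda$ and does not act on the heavy spins. Parity commutes with $H$ and reverses $\Lambda$. The part of $W_{nr}$ that changes $\Lambda$ by $q$ units vanishes unless
\begin{equation}\label{count}
q+r/2\le n .
\end{equation}
This is the usual power counting. A factor $P^2$ costs at least one power of $1/m_Q$. So does each heavy velocity or spin coupled to the light fields, and each of these changes $\Lambda$ by at most one.

Outside the shell we assume only that $H$ is self-adjoint. All quarkonium and annihilation channels are allowed there.

\medskip
(II) {\it Long-distance form of $V$.} Let ${\bf j}$ and ${\bf I}$ be the light spin and isospin of $\Sigma_Q$, both equal to one. Let $\boldsymbol\sigma/2$ and $\boldsymbol\tau/2$ be those of $\bar D$. On the $\Sigma_Q\bar D$ channels, $V$ is the matrix of thresholds plus
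\begin{equation}\label{OPE}
C\,({\bf I}\cdot\boldsymbol\tau)\,({\bf j}\cdot\nabla)(\boldsymbol\sigma\cdot\nabla)\,Y+\rho(R),\qquad Y=\frac{e^{-mR}}{R}.
\end{equation}
The constant $C$ is proportional to the product of the pion couplings of the two hadrons. The remainder obeys, at large $R$ and uniformly in small $\epsilon$,
\begin{equation}\label{rem}
\|\partial_R^k\rho\|\le c\,\big(e^{-m'R}+|\epsilon|\,R^p e^{-mR}\big),\qquad k=0,1,2,
\end{equation}
for some $p$ and some $m'>m$. The second term accounts for isospin breaking in the pion exchange. The first accounts for all other exchanges.

The longest of these other exchanges is set by the anomalous two-pion threshold due to $\Sigma_Q\to\Lambda_Q\pi$, so $m'$ can be taken just below $2\sqrt{m^2-\delta^2}$. This is why we require $m>2\delta/\sqrt3$. The same condition makes $\Sigma_Q$ stable. The other static levels stay a finite distance away: $\Lambda_Q\bar D$ lies $\delta$ below, and the pion continuum starts $m-\delta$ above.

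\medskip
(III) {\it Two nonzero constants.} We take $C>0$. This is the quark-model sign, and it agrees with the lattice couplings \cite{DLM}. We also take $\epsilon$ to be nonzero at first order in $m_d-m_u$. This means that changing a light quark mass shifts $\Sigma_Q$ and $\bar D$ by different amounts. The strange quark confirms it: it costs about $120$ MeV in the former and about $90$ MeV in the latter \cite{ABB}.

\medskip
We call an eigenvalue $v(R)$ of $V(R)$ a {\it well} at $R_0$ if $v'(R_0)=0$, $v''(R_0)>0$, and its only degeneracies at $R_0$ are $\Lambda\to-\Lambda$ and the heavy spins.

\paragraph{2.} {\bf The first well} comes from isospin breaking. For the flavor $uud$ there are two channels,
\begin{equation}
|1\rangle=(Qud)(\bar Qu),\qquad |2\rangle=(Quu)(\bar Qd).
\end{equation}
For $udd$, interchange $u$ and $d$. The difference $\epsilon=E_2-E_1$ changes sign under this interchange, to first order in $m_d-m_u$. We work with the flavor for which $\epsilon>0$, and measure energies from $E_1$. For either flavor,
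\begin{equation}
{\bf I}\cdot\boldsymbol\tau=\begin{pmatrix}0&\sqrt2\\ \sqrt2&-1\end{pmatrix}.
\end{equation}
With the third axis along ${\bf R}$, the spin factor in (\ref{OPE}) is
\begin{equation}\label{spin}
({\bf j}\cdot\nabla)(\boldsymbol\sigma\cdot\nabla)Y=Y''\,\big[j_3\sigma_3-\theta\,(j_1\sigma_1+j_2\sigma_2)\big],\qquad
\theta=\frac{1+mR}{2+2mR+m^2R^2}.
\end{equation}
For $|\Lambda|=3/2$ the bracket equals one.

\medskip\noindent
{\bf Statement A.} {\it For small enough $\epsilon>0$, $V$ has a well with $|\Lambda|=3/2$. As $\epsilon\to0$,}
\begin{equation}\label{A}
mR_0\simeq\ln\frac m\epsilon,\qquad v(R_0)\simeq\frac89\,\epsilon,\qquad v''(R_0)\simeq\frac{16}{81}\,m^2\epsilon .
\end{equation}

To prove it, start with the matrix ${\rm diag}(0,\epsilon)+u\,{\bf I}\cdot\boldsymbol\tau$. Its eigenvalues are
\begin{equation}\label{vpm}
v_\pm(u)=\frac{\epsilon-u}{2}\pm\frac12\sqrt{\Big(\frac{7\epsilon}9+u\Big)^2+8\Big(u-\frac{2\epsilon}9\Big)^2}\ ,
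\end{equation}
since the radicand equals $(\epsilon-u)^2+8u^2$. Thus $v_+\ge8\epsilon/9$, with equality only at $u=2\epsilon/9$, where $d^2v_+/du^2=4/\epsilon$. Physically, the upper channel is attractive at small $u$, but at large $u$ its eigenvector turns into the repulsive state with $I=3/2$.

Define $R_*$ by $CY''(R_*)=2\epsilon/9$, and put $R=R_*+x/m$ with $|x|\le1$. Because $Y''=e^{-mR}(m^2/R+2m/R^2+2/R^3)$, we have $mR_*\simeq\ln(m/\epsilon)$ and $e^{-mR_*}=O(\epsilon R_*)$. By (\ref{rem}), $\rho$ and its first two derivatives are then
\begin{equation}
O\big((\epsilon R_*)^{m'/m}+\epsilon^2R_*^{\,p+1}\big)=o(\epsilon).
\end{equation}
Also $\theta\to0$ and $Y''(R)/Y''(R_*)\to e^{-x}$, with derivatives. Therefore
\begin{equation}\label{lim}
\frac{V}{\epsilon}\ \longrightarrow\ {\rm diag}(0,1)+\frac29\,e^{-x}\,j_3\sigma_3\ {\bf I}\cdot\boldsymbol\tau
\end{equation}
uniformly in $x$, together with two derivatives. At $x=0$ the limit has the spectrum
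\begin{equation}\label{spec}
|\Lambda|=\tfrac32:\quad \frac89,\ \ -\frac19\,;\qquad\qquad
|\Lambda|=\tfrac12:\quad 0,\ \ 1,\ \ \frac{11\pm\sqrt{153}}{18}\,.
\end{equation}
The eigenvalue $8/9$ is simple in the block $\Lambda=3/2$ and differs from all the others. Hence the corresponding eigenvalue of $V/\epsilon$ also converges with two derivatives near $x=0$.

By (\ref{vpm}), its limit has a minimum at $x=0$ with second derivative $4\cdot(2/9)^2=16/81$. A nondegenerate minimum survives a perturbation that is small with two derivatives. This proves (\ref{A}).

Note that the depth $\epsilon/9$ contains neither the pion couplings nor the pion mass. Note also that the sign of $C$ is not needed for existence. If $C$ were negative, the same proof with $|C|$ would give a well on the branch $j_3\sigma_3=-1$, with $|\Lambda|=1/2$.

\paragraph{3.} {\bf The second well} needs no isospin breaking. Let $m_u=m_d$, let $m>0$ be arbitrary, and let $N_c$ be large and odd. A pentaquark now means $Q\bar Qq^{N_c}$.

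We use the standard large-$N_c$ rules \cite{DJM}. The light heavy-baryon states have $I=j$, so only $\Lambda_Q\bar D$ and $\Sigma_Q\bar D$ occur at total isospin $1/2$. Their splitting is $\delta=O(1/N_c)$. The constant $C$ has a finite limit, which we again take positive.

The input (II) now applies to both channels together, with $\delta$ in place of $\epsilon$ in (\ref{rem}). The second term there also covers $\eta'$ exchange, which is suppressed by $1/N_c$. Put $a=2CY''$, and let $\gamma$ be the $\Lambda_Q\Sigma_Q\pi$ coupling relative to the $\Sigma_Q\Sigma_Q\pi$ one, normalized as below. It tends to one, but we use only that its limit is finite and nonzero.

Measure energies from the $\Sigma_Q\bar D$ threshold, and use ${\bf I}\cdot\boldsymbol\tau=-2$ and (\ref{spin}). For $\Lambda=3/2$ we get $V=-a+\rho$. For $\Lambda=1/2$, in the basis $|\Lambda_Q,\uparrow\rangle$, $|j_3=0,\uparrow\rangle$, $|j_3=1,\downarrow\rangle$, we get
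\begin{equation}\label{three}
V=\begin{pmatrix}-\delta&\gamma a&\sqrt2\,\gamma\theta a\\ \gamma a&0&\sqrt2\,\theta a\\ \sqrt2\,\gamma\theta a&\sqrt2\,\theta a&a\end{pmatrix}+\rho .
\end{equation}
Let $R_*$ be the largest root of $\gamma^2a=\theta^2\delta$, and put $\theta_*=\theta(R_*)$. Then $mR_*\simeq1/\theta_*\simeq\ln N_c$.

\medskip\noindent
{\bf Statement B.} {\it For large enough $N_c$, $V$ has a well with $I=1/2$ and $|\Lambda|=1/2$, just below the $\Sigma_Q\bar D$ threshold. As $N_c\to\infty$ it takes the Morse form}
\begin{equation}\label{B}
v(R_*+x/m)=\frac{\theta_*^4\,\delta}{\gamma^2}\,\big(e^{-2x}-2e^{-x}+o(1)\big),\qquad |x|\le1 .
\end{equation}

Indeed, without $\rho$ the characteristic polynomial of (\ref{three}) is
\begin{equation}
\det(V-v)=(\delta+v)\big[v(a-v)+2\theta^2a^2\big]-\gamma^2a^2\big[a-v-2\theta^2(2a+v)\big].
\end{equation}
Substitute $a=\theta_*^2\delta\,z$ and $v=\theta_*^4\delta\,w$. As in paragraph 2, $\gamma^2z\to e^{-x}$, $\theta/\theta_*\to1$ and $\rho=o(\theta_*^4\delta)$, with two derivatives in $x$.

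All cofactors of $V-v$ are $O(\theta_*^2\delta^2)$, so $\rho$ changes the determinant by $o(\theta_*^6\delta^3)$. For bounded $w$ we therefore have
\begin{equation}
\frac{\det(V-v)}{\theta_*^6\,\delta^3}=zw+2z^2-\gamma^2z^3+o(1).
\end{equation}
The limit is linear in $w$. So exactly one eigenvalue has bounded $w$, and for it $w=\gamma^2z^2-2z+o(1)$, with two derivatives. This is (\ref{B}), which has a nondegenerate minimum at $x=0$. The level with $\Lambda=3/2$ has $w\to-\infty$, so the well is isolated.

Here the inner wall is level repulsion from the $\Lambda_Q\bar D$ channel.

\paragraph{4.} {\bf The levels} in a well are long-lived, although lower channels are open. The construction follows the usual expansion for molecules \cite{Hag}, arranged so that it uses only the shell.

\medskip\noindent
{\bf Statement C.} {\it Let $v$ be a well at $R_0$. Fix $J$ and the parity, and let $k$ be the multiplicity of $v$ in this sector. For all $\nu\ge0$ and $N>0$, and large $\mu$, there are $k$ orthonormal states $\Psi$, supported in the shell, and real numbers $E$ such that}
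\begin{equation}\label{C}
\|(H-E)\Psi\|\le c_N\,\mu^{-N},\qquad E=v(R_0)+\Big(\nu+\frac12\Big)\sqrt{\frac{v''(R_0)}\mu}+O(\mu^{-1}).
\end{equation}

Integrating the Schr\"odinger equation gives $\|e^{-iHt}\Psi-e^{-iEt}\Psi\|\le c_N\mu^{-N}|t|$, whatever $H$ does outside the shell. This is what we mean by a width smaller than any power. The vibrational spacing is of order $\mu^{-1/2}$.

For the proof, narrow the shell so that $v$ is isolated throughout it. Change the basis smoothly in $R$, respecting $\Lambda$ and parity, so that the projector $P$ on the eigenspace of $v$ is constant. This preserves the form (\ref{H}) and the rule (\ref{count}). With $P_\perp=1-P$, we now have $V=vP+V_\perp P_\perp$.

Put $\kappa=\mu^{-1/4}$ and $R=R_0+\kappa y$, and expand all coefficients in $\kappa$. The term $\mu^{-n}W_{nr}\partial_R^r$ starts at order $\kappa^{4n-r}$. This is $\kappa^3$ for $n=r=1$, and $\kappa^4$ or higher otherwise.

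Let $h=-\frac12\partial_y^2+\frac12v''(R_0)y^2$, with eigenfunctions $\phi_\nu$ and eigenvalues $e_\nu=(\nu+\frac12)\sqrt{v''(R_0)}$. Then
\begin{equation}\label{L}
L\equiv(\kappa^{-2}P+P_\perp)\big(H-v(R_0)-\kappa^2e_\nu\big)=\sum_{l\ge0}\kappa^lL_l
\end{equation}
has no negative powers of $\kappa$, and
\begin{equation}
L_0=(h-e_\nu)P+\big(V_\perp(R_0)-v(R_0)\big)P_\perp .
\end{equation}
Each $L_l$ is a differential operator with polynomial coefficients. It therefore preserves the space ${\cal S}$ of columns whose entries are finite combinations of the oscillator eigenfunctions.

The kernel of $L_0$ in ${\cal S}$ is $\phi_\nu$ times the range of $P$. On its orthogonal complement in ${\cal S}$, $L_0$ is invertible, because $V_\perp(R_0)-v(R_0)$ is invertible. The signs of the eigenvalues of this matrix play no role, which is why open channels do no harm.

Let the $k$ columns of $T_0$ be an orthonormal basis of the kernel. We look for a series $T=\sum_{l\ge0}\kappa^lT_l$, with columns in ${\cal S}$, and a series of $k\times k$ matrices $F=\sum_{l\ge1}\kappa^lF_l$, such that
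\begin{equation}\label{rec}
LT=(P+\kappa^2P_\perp)\,TF .
\end{equation}
This is the same as $HT=T{\cal E}$ with ${\cal E}=v(R_0)+\kappa^2e_\nu+\kappa^2F$.

At order $\kappa^l$, equation (\ref{rec}) reads $L_0T_l-T_0F_l=X_l$, where $X_l$ involves only lower orders. Its unique solution with $T_0^\dagger T_l=0$ is
\begin{equation}\label{sol}
F_l=-T_0^\dagger X_l,\qquad T_l=L_0^{-1}(X_l+T_0F_l).
\end{equation}
Moreover $F_1=T_0^\dagger L_1T_0=0$, because $PL_1P$ consists of a $y^3$ term and a $\partial_y$ term, both odd in $y$. Thus $F=O(\kappa^2)$.

Now truncate both series at order $\kappa^{4N}$, with $N$ an integer as we may assume. Multiply $T$ by a smooth cutoff in $R$ that is supported in the shell and equals one near $R_0$. The entries of $T$ are polynomials times a Gaussian in $y$. So the cutoff causes an exponentially small error, and the Taylor remainders are $O(\kappa^{4N})$ in norm. Hence $HT=T{\cal E}+O(\kappa^{4N})$.

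The Gram matrix is $G=T^\dagger T=1+O(\kappa)$, and the columns of $TG^{-1/2}$ are orthonormal. Since $T^\dagger HT$ is Hermitian, the matrix
\begin{equation}\label{Ehat}
\hat{\cal E}=G^{1/2}{\cal E}G^{-1/2}=v(R_0)+\kappa^2e_\nu+\kappa^2G^{1/2}FG^{-1/2}
\end{equation}
is Hermitian up to $O(\kappa^{4N})$. Diagonalizing its Hermitian part gives the states and energies in (\ref{C}).

Statements A and C give (\ref{main}). Statements B and C give narrow pentaquarks of isospin $1/2$ at large $N_c$.

\paragraph{5.} {\bf The doublets} come from the two signs of $\Lambda$, as in the $\Lambda$-doubling of diatomic molecules \cite{VV}.

\medskip\noindent
{\bf Statement D.} {\it If the well has $|\Lambda|=3/2$, then for fixed $J$ and $\nu$ the energies (\ref{C}) of the two parities, taken in increasing order and with $N\ge3$, differ by $O(\mu^{-3})$.}
\medskip

Since $\Lambda\ne0$, a state of given parity is determined by its components with $\Lambda>0$. On these components $H$ acts as $H_>\pm Z$. Here $H_>$ is the block within $\Lambda>0$, and $Z$ is the block leading to $\Lambda<0$, composed with parity.

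By (\ref{count}), $4n-r\ge2n+2q\ge4q$. So a term that changes $\Lambda$ by $q$ units is $O(\kappa^{4q})$, and
\begin{equation}\label{orders}
(H_>)_{\Lambda'\Lambda}=O\big(\kappa^{4|\Lambda'-\Lambda|}\big),\qquad Z_{\Lambda'\Lambda}=O\big(\kappa^{4(\Lambda'+\Lambda)}\big).
\end{equation}

Solve (\ref{rec}) for both parities with the same $T_0$. Write $T'$ for the rows with $\Lambda=1/2$ and $T''$ for the other rows. The range of $P$ lies among the latter, so only they can acquire the factor $\kappa^{-2}$ in (\ref{L}). In the rows $\Lambda=1/2$, $L_0$ is an invertible matrix and the coupling to $T''$ is $O(\kappa^4)$. Hence $T'=O(\kappa^4)$.

By (\ref{orders}), the term $(\kappa^{-2}P+P_\perp)ZT$ is then $O(\kappa^8)$ in the rows $\Lambda=1/2$, and $O(\kappa^{10})$ in the other rows. Let $\Delta$ denote the difference between the two parities. Subtracting the two equations (\ref{rec}) gives
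\begin{align}
L_0\,\Delta T'&=O(\kappa\,\Delta T')+O(\kappa^4\Delta T'')+O(\kappa^6\Delta F)+O(\kappa^8),\nonumber\\
L_0\,\Delta T''-T_0\,\Delta F&=O(\kappa\,\Delta T'')+O(\kappa\,\Delta F)+O(\kappa^2\Delta T')+O(\kappa^{10}).
\end{align}
These are relations between formal series, and (\ref{sol}) solves them uniquely, order by order. Consequently
\begin{equation}
\Delta T'=O(\kappa^8),\qquad \Delta T''=O(\kappa^{10}),\qquad \Delta F=O(\kappa^{10}).
\end{equation}
So $\Delta G=O(\kappa^8)$. Together with $F=O(\kappa^2)$, equation (\ref{Ehat}) gives $\Delta\hat{\cal E}=O(\kappa^{12})=O(\mu^{-3})$. The ordered eigenvalues of two Hermitian matrices differ by at most the norm of their difference, which proves the statement.

It remains to count the doublets. Adding the two heavy spins to $\Lambda=3/2$ gives the total projections
\begin{equation}
\Omega=\tfrac12,\ \tfrac32,\ \tfrac32,\ \tfrac52 ,
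\end{equation}
and spin $J$ admits those with $\Omega\le J$. Thus $k=1$, $3$ and $4$ for $J=1/2$, $J=3/2$ and $J\ge5/2$ respectively. This completes the proof of the main result.

\bigskip

Note that the doublets are much tighter than the rotational structure. At order $1/\mu$, the spin $J$ enters through the centrifugal term $J(J+1)/2\mu R^2$ and through Coriolis terms that are off-diagonal in $\Omega$. For $J\ge5/2$ the mean energy of the four doublets therefore grows as $J(J+1)/2\mu R_0^2$. Pairs with different spins, such as the $(3/2^-,5/2^+)$ discussed in \cite{MM}, are present too, and are split by $O(1/\mu)$.

Note also that these states are molecules in the most literal sense. They are built on the channels of two colorless hadrons, whose distance $R_0$ is sharply defined and exceeds their size by a factor that diverges in our limits. This does not conflict with a large octet content. In a product $(\bar Qq)(Qqq)$ of singlets the colors of $Q$ and $\bar Q$ are uncorrelated, so the pair is an octet with probability $8/9$ \cite{TT}. The $8/9$ in (\ref{A}) is a different number, which comes from isospin.

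The limits are far from the observed states. For the zero-point energy in (\ref{main}) to be smaller than the depth, one needs $\mu>4m^2/\epsilon$. For $\epsilon\sim1$ MeV this is hundreds of GeV. For $N_c=3$ the physical pion is also too light, since $\Sigma_Q$ then decays. We therefore make no claim about the nature of the LHCb peaks. Statement A, however, concerns only static energies, and could in principle be tested on the lattice.

\bigskip

To conclude, the Born--Oppenheimer expansion and pion exchange are enough to force narrow hidden-heavy pentaquarks in controlled limits of QCD. Their binding energies and vibrational spacings are known in closed form, and they do not depend on the forces at short distances. In the well of Statement A every level has a partner of opposite parity, with a splitting of order at most $m_Q^{-3}$. A doublet is therefore not by itself evidence for colored constituents, and {\bf the answer to our title question is yes}.

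\begin{thebibliography}{99}

\bibitem{LHCb1} LHCb Collaboration, Phys. Rev. Lett. {\bf 115} (2015) 072001, arXiv:1507.03414.

\bibitem{MM} A. Mironov and A. Morozov, {\it Is pentaquark doublet a hadronic molecule?}, preprint IITP/TH-07/15 (2015).

\bibitem{LHCb2} LHCb Collaboration, Phys. Rev. Lett. {\bf 122} (2019) 222001, arXiv:1904.03947.

\bibitem{TT} S. Takeuchi and M. Takizawa, Phys. Lett. {\bf B764} (2017) 254, arXiv:1608.05475.

\bibitem{ABB} F. Alasiri, E. Braaten and R. Bruschini, arXiv:2507.06991; arXiv:2610.06009.

\bibitem{MW} A. Manohar and M. Wise, Nucl. Phys. {\bf B399} (1993) 17.

\bibitem{CHL} T. Cohen, P. Hohler and R. Lebed, {\it On the existence of heavy pentaquarks: the large $N_c$ and heavy quark limits and beyond}, hep-ph/0508199.

\bibitem{CC1} Y. Cai and T. Cohen, {\it Narrow exotic hadrons in the heavy quark limit of QCD}, arXiv:1901.05473.

\bibitem{CC2} Y. Cai and T. Cohen, {\it Parametrically narrow tetraquark states containing one heavy quark and one heavy antiquark}, arXiv:2005.06020.

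\bibitem{BMV} N. Brambilla, A. Mohapatra and A. Vairo, arXiv:2508.13050.

\bibitem{Yam} Y. Yamaguchi et al., {\it Hidden-charm and bottom meson-baryon molecules coupled with five-quark states}, arXiv:1709.00819.

\bibitem{Burns} T. Burns, arXiv:1509.02460.

\bibitem{Guo} F.-K. Guo, H.-J. Jing, U.-G. Mei{\ss}ner and S. Sakai, arXiv:1903.11503.

\bibitem{SUP} W. Stwalley, Y.-H. Uang and G. Pichler, Phys. Rev. Lett. {\bf 41} (1978) 1164; A. Avdeenkov and J. Bohn, Phys. Rev. Lett. {\bf 90} (2003) 043006.

\bibitem{BOEFT} J. Soto and J. Tarr\'us Castell\`a, Phys. Rev. {\bf D102} (2020) 014012, arXiv:2005.00552; M. Berwein, N. Brambilla, A. Mohapatra and A. Vairo, Phys. Rev. {\bf D110} (2024) 094040, arXiv:2408.04719.

\bibitem{DLM} W. Detmold, C.-J. D. Lin and S. Meinel, arXiv:1109.2480; arXiv:1203.3378.

\bibitem{DJM} R. Dashen, E. Jenkins and A. Manohar, Phys. Rev. {\bf D49} (1994) 4713.

\bibitem{Hag} G. Hagedorn, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 47} (1987) 1.

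\bibitem{VV} J. H. Van Vleck, Phys. Rev. {\bf 33} (1929) 467.

\end{thebibliography}

\end{document}
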